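\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\title[3-point K-theoretic Gromov-Witten invariants with an arbitrary line bundle]
{Explicit description of 3-point K-theoretic Gromov-Witten invariants
for flag manifolds with an arbitrary line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quantum $K$-theory, Gromov-Witten invariants, quantum Bruhat graph,
alcove path, inverse Chevalley formula}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
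\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\QW}{\mathbf{QW}}
\newcommand{\vpi}{\varpi}
\newcommand{\lng}{w_{\circ}}
\newcommand{\Ao}{A_{\circ}}
\newcommand{\QBG}{\mathrm{QBG}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\qwt}{qwt}
\DeclareMathOperator{\ed}{end}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\ev}{ev}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\edge}[1]{\xrightarrow{\ #1\ }}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\Kmet}[2]{(\!(#1,\,#2)\!)}
\newcommand{\bra}[1]{[\![#1]\!]}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
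\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\begin{document}

\begin{abstract}
For the flag manifold $X=G/B$ of any Lie type and any weight $\lambda$, we express the
equivariant $K$-theoretic Gromov-Witten invariant
$\langle \CO(-\lambda),\CO^{w},\CO_{u}\rangle_{d}$ as a finite sum over pairs of directed paths
in the quantum Bruhat graph. For minuscule $\lambda$, the sum reduces term by term to the positive
formula of Naito and Sagaki, and it remains positive for infinitely many other weights in an
explicit range of degrees. The proof rests on an inverse Chevalley formula valid in all types.
This formula also gives the quantum product with an arbitrary line bundle, and explicit
defining relations for the ring $QK_{T}(X)$.
\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $G$ is a simply-connected simple algebraic group over $\BC$, with maximal torus and
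Borel subgroup $T\subset B$, Weyl group $W$, positive roots $\Delta^{+}$, and weight lattice
$\Lambda=\bigoplus_{j\in I}\BZ\vpi_{j}$. The effective curve classes on $X:=G/B$ form the monoid
$Q^{\vee,+}=\sum_{j\in I}\BZ_{\ge0}\alpha_{j}^{\vee}$. The genus $0$ $K$-theoretic Gromov-Witten
(KGW) invariant of $\sigma_{1},\dots,\sigma_{m}\in K_{T}(X)$ in degree $d\in Q^{\vee,+}$ is the
equivariant Euler characteristic
\[
\langle\sigma_{1},\dots,\sigma_{m}\rangle_{d}:=
\chi^{T}\bigl(\ol{\mathcal{M}}_{0,m}(X,d),\ \ev_{1}^{*}\sigma_{1}\cdots\ev_{m}^{*}\sigma_{m}\bigr)
\in R(T)=\BZ[\Lambda].
\]
The invariants with $m=3$ determine the product $\star$ of the quantum $K$-theory ring $QK_{T}(X)$,
whose Novikov variables we denote by $\sQ_{j}$, $j\in I$.

We study the invariants $\langle\CO(-\lambda),\CO^{w},\CO_{u}\rangle_{d}$, where $\CO(-\lambda)$ is
the class of $G\times^{B}\BC_{\lambda}$, and $\CO_{u}$, $\CO^{w}$ are the Schubert and opposite
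Schubert classes. For a fundamental weight $\lambda$, they were computed by Lenart, Naito, Sagaki,
and Xu \cite{LNSX}; the correction terms in that formula are studied further in \cite{KS,Tak}.
Naito and Sagaki then treated the minuscule weights, that is, the nonzero $\lambda$ with
$|\pair{\lambda}{\alpha^{\vee}}|\le1$ for all $\alpha\in\Delta^{+}$.

\begin{ithm}[{\cite[Theorem~3.7]{NS}}]\label{ithm:NS}
If $\lambda$ is minuscule, then $\langle\CO(-\lambda),\CO^{w},\CO_{u}\rangle_{d}
=\sum_{\mathbf{m}}\be^{\ed(\mathbf{m})\lambda}$, where $\mathbf{m}$ runs over an explicit set of
directed paths starting at $w$ in the quantum Bruhat graph $\QBG(W)$.
\end{ithm}

These results cover finitely many weights for each $G$, and there are no minuscule weights in
types $E_{8}$, $F_{4}$, and $G_{2}$. The purpose of this paper is to remove every restriction on
$\lambda$. Since line bundles span $K_{T}(X)$ over $R(T)$, the resulting formula determines all
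3-point KGW invariants of $X$.

Two finite sets enter the formula. The first is a set $\bC(\lambda)$ of \emph{closed quantum walks}
(Definition~\ref{dfn:walk}). An element $\bc\in\bC(\lambda)$ is a folding of an alcove path which
traces a closed directed path in $\QBG(W)$; it has a weight $\wt(\bc)\in\Lambda$ and exponents
$m_{j}(\bc)\ge-1$, $j\in I$. The second is a set $\bP_{w,u}(\mu)$, for $\mu\in\Lambda$, of directed
paths from $w$ to $u$ in $\QBG(W)$, whose labels are read from an alcove path joining the
fundamental alcove $\Ao$ to $\mu-\Ao$ (Section~\ref{subsec:main}). Below, $\qwt$ is the quantum
weight and $\asc$ counts certain ascending steps. Our main result is the following
(see Theorem~\ref{thm:main}).

\begin{ithm}\label{ithm:main}
For all $\lambda\in\Lambda$ and $u,w\in W$,
\begin{align*}
&\sum_{d\in Q^{\vee,+}}\sQ^{d}\,\langle\CO(-\lambda),\CO^{w},\CO_{u}\rangle_{d}\\
&\qquad=\sum_{\bc\in\bC(\lambda)}\ \sum_{\bp\in\bP_{w,u}(\wt(\bc))}
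(-1)^{\asc(\bc)+\asc(\bp)}\,\be^{\wt(\bp)}\,\sQ^{\qwt(\bc)+\qwt(\bp)}
\prod_{j\in I}(1-\sQ_{j})^{m_{j}(\bc)}.
\end{align*}
\end{ithm}

The same formula computes the corresponding invariants of $G/P$; see Remark~\ref{rem:GP}.

For $\mu=\sum_{j}\mu_{j}\vpi_{j}$, let $\sL^{\mu}$ be the Laurent monomial
$\prod_{j}\CO(-\vpi_{j})^{\mu_{j}}$, formed with the quantum product. The general Chevalley formula
of Lenart, Naito, and Sagaki \cite{LNS} computes multiplication by $\sL^{\mu}$. The proof of
Theorem~\ref{ithm:NS} uses the fact that, for minuscule $\lambda$, the classes $\CO(-\lambda)$ and
$\sL^{\lambda}$ differ only by factors $1-\sQ_{j}$. This fails in general, and our main task is to
find its replacement (see Theorem~\ref{thm:line}).

\begin{ithm}\label{ithm:line}
For all $\lambda\in\Lambda$, we have in $QK_{T}(X)$
\[
\CO(-\lambda)=\sum_{\bc\in\bC(\lambda)}\kappa(\bc)\,\sL^{\wt(\bc)},
\]
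where $\kappa(\bc)$ is the signed product of factors $\sQ_{j}$ and $1-\sQ_{j}$ given by
\eqref{eq:kappa}.
\end{ithm}

Theorem~\ref{ithm:line} yields a formula for $\CO(-\lambda)\star\CO^{w}$ for every $\lambda$
(Corollary~\ref{cor:chev}), extending \cite[Corollary~3.6]{NS}. It also yields a complete set of
explicit relations for $QK_{T}(X)$ in every type (Corollary~\ref{cor:pres}). Presentations of this
kind were obtained in type $A$ in \cite{MaNS} and in type $C$ in \cite{KN}, and one relation for
each minuscule fundamental weight was obtained in \cite{BHIKY}. The recent Pieri rules
\cite{FGLX,NNS} extend the Chevalley formula in a different direction, in type $A$.

The formula in Theorem~\ref{ithm:main} is not cancellation-free in general. However, the
positivity in Theorem~\ref{ithm:NS} extends as follows (see Theorem~\ref{thm:pos}). Here
$\qwt(w\Rightarrow u)$ is the least quantum weight of a directed path from $w$ to $u$, and
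$\Delta_{J}^{+}$ is the set of positive roots supported on $J\subset I$.

\begin{ithm}\label{ithm:pos}
Set $J:=\{j\in I\mid\pair{\vpi_{j}}{d-\qwt(w\Rightarrow u)}>0\}$, and suppose that
\[
{\rm(i)}\ \pair{\lambda}{\alpha^{\vee}}\le1\ \text{ for all }\alpha\in\Delta^{+},\qquad
{\rm(ii)}\ \pair{\lambda}{\alpha^{\vee}}\ge-1\ \text{ for all }\alpha\in\Delta_{J}^{+}.
\]
Then $\langle\CO(-\lambda),\CO^{w},\CO_{u}\rangle_{d}=\sum_{\bp}\be^{\wt(\bp)}$, where $\bp$ runs
over the subset \eqref{eq:R} of $\bP_{w,u}(\lambda)$. If {\rm(i)} fails, then some invariant
$\langle\CO(-\lambda),\CO^{w'},\CO_{u'}\rangle_{0}$ has a negative coefficient.
\end{ithm}

A minuscule weight satisfies (i) and (ii) in all degrees, and we then recover
Theorem~\ref{ithm:NS} (Remark~\ref{rem:NS}). We do not decide whether (i) alone implies
non-negativity in all degrees.

We deduce Theorem~\ref{ithm:line} from an inverse Chevalley formula (Theorem~\ref{thm:inv}).
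The closest earlier result is that of Lenart, Naito, Orr, and Sagaki \cite{LNOS}, which builds on
\cite{KNOS} and treats arbitrary weights in the simply-laced types other than $E_{8}$; see
\cite{KNO} for some weights in type $C$. The notion of a quantum walk is taken from
\cite{KNOS,LNOS}, and in the types covered there, their formula could also be used to expand
$\CO(-\lambda)$. Our formula uses a different basis and different statistics. It omits the loop
rotation parameter, but it holds in all types. Its proof uses the quantum Bruhat operators of
\cite{BFP,LP} to attach a basis of $QK_{T}(X)$ to each alcove, in analogy with the wall-crossing
for stable bases in \cite{SZZ,KW}.

Section~\ref{sec:prelim} collects the notation and the known results that we use. The theorems
above are proved in Section~\ref{sec:main}. Appendix~\ref{sec:ex} contains examples in types
$A_{2}$ and $G_{2}$.

\section{Preliminaries.}\label{sec:prelim}

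\subsection{Notation for root systems.}

We follow the conventions of \cite{NS}. We write $\alpha_{j}$ and $s_{j}$, $j\in I$, for the simple
roots and simple reflections, $\ell$ for the length function, and $\lng$ for the longest element of
$W$. We set $\rho:=\sum_{j}\vpi_{j}$, and $\mu_{j}:=\pair{\mu}{\alpha_{j}^{\vee}}$ for
$\mu\in\Lambda$. Given a reduced expression $\lng=s_{i_{1}}\cdots s_{i_{N}}$, put
\begin{equation}\label{eq:order}
x_{t}:=s_{i_{1}}\cdots s_{i_{t}}\quad(0\le t\le N),\qquad
\eta_{t}:=x_{t-1}\alpha_{i_{t}}\quad(1\le t\le N).
\end{equation}
The total orders $\eta_{1}\lhd\cdots\lhd\eta_{N}$ on $\Delta^{+}$ obtained in this way are the
reflection orders. The positive roots made negative by $x_{t}^{-1}$ are $\eta_{1},\dots,\eta_{t}$.

\subsection{The quantum Bruhat graph.}

The graph $\QBG(W)$ of \cite{BFP} has vertex set $W$. For $v\in W$ and $\alpha\in\Delta^{+}$, it
has an edge $v\edge{\alpha}vs_{\alpha}$ if $\ell(vs_{\alpha})-\ell(v)$ equals $1$ (a Bruhat edge)
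or $1-2\pair{\rho}{\alpha^{\vee}}$ (a quantum edge). For a directed path $\bp$, we write $\ed(\bp)$
for its last vertex, and $\qwt(\bp)$ for the sum of $\alpha^{\vee}$ over the labels $\alpha$ of its
quantum edges.

\begin{thm}[{\cite{BFP}, \cite[Lemma~1]{Pos}; see also
\cite[Theorem~7.4 and Proposition~8.1]{LNSSS}}]\label{thm:shell}
Let $v,z\in W$. All shortest directed paths from $v$ to $z$ have the same quantum weight
$\qwt(v\Rightarrow z)$, and $\qwt(\bp)-\qwt(v\Rightarrow z)\in Q^{\vee,+}$ for every directed path
$\bp$ from $v$ to $z$. For each reflection order, exactly one directed path from $v$ to $z$ has
increasing labels, and it is a shortest one. The same holds for decreasing labels.
\end{thm}

Write $\sQ^{\xi}:=\prod_{j}\sQ_{j}^{\pair{\vpi_{j}}{\xi}}$ for $\xi\in Q^{\vee,+}$. We define
$\sq(v,\alpha)$ to be $1$ if $v\edge{\alpha}vs_{\alpha}$ is a Bruhat edge, $\sQ^{\alpha^{\vee}}$ if
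it is a quantum edge, and $0$ if it is not an edge. We also set $\sQ_{\alpha}:=\sQ_{j}$ if
$\alpha=\alpha_{j}$, and $\sQ_{\alpha}:=0$ if $\alpha$ is not simple. The vertices $v$ and
$vs_{\alpha}$ are joined in both directions exactly when $\pair{\rho}{\alpha^{\vee}}=1$, and then
exactly one of the two edges is quantum. Hence
\begin{equation}\label{eq:qq}
\sq(v,\alpha)\,\sq(vs_{\alpha},\alpha)=\sQ_{\alpha}.
\end{equation}

\subsection{Alcove paths.}

For $\alpha\in\Delta^{+}$ and $k\in\BZ$, let $H_{\alpha,k}\subset\BR\otimes\Lambda$ be the
hyperplane $\pair{\cdot}{\alpha^{\vee}}=k$, and let $s_{\alpha,k}(\nu)=s_{\alpha}\nu+k\alpha$ be the
reflection in it. Let $\widehat{W}$ be the group generated by these reflections, and let
$\ol{g}\in W$ be the linear part of $g\in\widehat{W}$. The alcoves are the components of the
complement of the hyperplanes. The fundamental alcove $\Ao$ is given by
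$0<\pair{\cdot}{\alpha^{\vee}}<1$ for all $\alpha\in\Delta^{+}$; note that $\lng\Ao=-\Ao$. An alcove
lies \emph{below} $H_{\alpha,k}$ if $\pair{\cdot}{\alpha^{\vee}}<k$ on it, and \emph{above}
$H_{\alpha,k}$ otherwise.

An alcove path is a sequence $\Gamma=(A_{0},\dots,A_{n})$ of alcoves in which $A_{t-1}$ and $A_{t}$
are distinct and share a wall $H_{\beta_{t},k_{t}}$, with $\beta_{t}\in\Delta^{+}$. We put
$r_{t}:=s_{\beta_{t},k_{t}}$. The step $t$ is \emph{ascending} if $A_{t-1}$ lies below this wall,
and \emph{descending} otherwise. The path is \emph{reduced} if it is a shortest one between its
ends, or equivalently, if it crosses no hyperplane twice. In that case it crosses exactly the
hyperplanes separating $A_{0}$ from $A_{n}$.

For $w\in W$, let $\bP_{w}(\Gamma)$ be the set of $w$-admissible subsets, that is, of subsets
$\bp=\{t_{1}<\cdots<t_{s}\}$ of $\{1,\dots,n\}$ for which
\[
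w\edge{\beta_{t_{1}}}ws_{\beta_{t_{1}}}\edge{\beta_{t_{2}}}\cdots\edge{\beta_{t_{s}}}
ws_{\beta_{t_{1}}}\cdots s_{\beta_{t_{s}}}
\]
is a directed path in $\QBG(W)$. The symbols $\ed(\bp)$ and $\qwt(\bp)$ refer to this directed
path. We let $\asc(\bp)$ be the number of ascending steps in $\bp$, and set
$r_{\bp}:=r_{t_{1}}\cdots r_{t_{s}}$.

\subsection{Quantum $K$-theory ring of $G/B$.}\label{subsec:QK}

The classes $\CO_{u}$ and $\CO^{w}$ are those of the structure sheaves of $X_{u}=\ol{BuB/B}$ and
$X^{w}=\ol{B^{-}wB/B}$. The ring $QK_{T}(X)$ is free over $R(T)\bra{\sQ}$ with basis
$\{\CO^{w}\}_{w\in W}$. Its product is characterized by
\begin{equation}\label{eq:product}
\Kmet{\sigma_{1}\star\sigma_{2}}{\sigma_{3}}
=\sum_{d}\sQ^{d}\langle\sigma_{1},\sigma_{2},\sigma_{3}\rangle_{d},\qquad\text{where}\quad
\Kmet{\sigma_{1}}{\sigma_{2}}:=\sum_{d}\sQ^{d}\langle\sigma_{1},\sigma_{2}\rangle_{d};
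\end{equation}
here $\langle\sigma_{1},\sigma_{2}\rangle_{0}:=\chi^{T}(X,\sigma_{1}\sigma_{2})$, and the pairing is
extended $R(T)\bra{\sQ}$-bilinearly. By \cite[Lemma~4.1]{LNSX},
\begin{equation}\label{eq:metric}
\Kmet{\CO^{v}}{\CO_{u}}=\sQ^{\qwt(v\Rightarrow u)}\prod_{j\in I}(1-\sQ_{j})^{-1}.
\end{equation}

We need the left action of $W$ on $QK_{T}(X)$; see \cite{MiNS}. It is induced by the action of $G$
on $X$, and restrictions to $T$-fixed points satisfy $(x\sigma)|_{xz}=x(\sigma|_{z})$ for
$x,z\in W$. Since the evaluation maps are $G$-equivariant, $W$ acts by ring automorphisms. It fixes
the $\sQ_{j}$ and the classes $\CO(-\lambda)$, and hence the classes $\sL^{\mu}$. (These are defined
for all $\mu\in\Lambda$, because $\CO(-\vpi_{j})$ is invertible modulo the Novikov variables.) The
left Demazure operator $(1-\be^{-\alpha_{j}})^{-1}(1-\be^{-\alpha_{j}}s_{j})$ sends $\CO^{v}$ to
$\CO^{\min(v,s_{j}v)}$. The product of these operators along a reduced expression for $\lng$ is
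\begin{equation}\label{eq:D}
\sD(\sigma)=\sum_{x\in W}x\biggl(\frac{\sigma}{\prod_{\alpha\in\Delta^{+}}(1-\be^{-\alpha})}\biggr).
\end{equation}
Consequently $\sD$ is $\BZ\bra{\sQ}$-linear, and
\begin{equation}\label{eq:Dprop}
\sD(\CO^{v})=1,\qquad\sD(\sL^{\mu}\star\sigma)=\sL^{\mu}\star\sD(\sigma).
\end{equation}

\subsection{General Chevalley formula.}

\begin{thm}[{\cite[Theorem~33]{LNS}, \cite{Kat}}]\label{thm:LNS}
Let $\mu\in\Lambda$ and $w\in W$. For every reduced alcove path $\Gamma$ from $\Ao$ to $\Ao+\mu$,
\[
\sL^{\mu}\star\CO^{w}=\prod_{j\in I}(1-\sQ_{j})^{-\max(-\mu_{j},0)}
\sum_{\bp\in\bP_{w}(\Gamma)}(-1)^{\asc(\bp)}\be^{wr_{\bp}(\mu)}\sQ^{\qwt(\bp)}\CO^{\ed(\bp)}.
\]
\end{thm}

This is the formula of \cite{LNS} for the weight $-\mu$ at $q=1$, transported to $QK_{T}(X)$ by
Kato's isomorphism; both are recalled in \cite[\S\S2.4, 2.6]{NS}. The sum over tuples of partitions
that appears there gives the prefactor, because $\sum_{\chi}\sQ_{j}^{\chi_{1}}=(1-\sQ_{j})^{-m}$
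when $\chi$ runs over the partitions with at most $m$ parts.

\section{Explicit description of 3-point KGW invariants.}\label{sec:main}

\subsection{A basis attached to each alcove.}

Define $R(T)\bra{\sQ}$-linear operators on $QK_{T}(X)$ by
\[
\sB_{\alpha,k}\CO^{v}:=\sq(v,\alpha)\,\be^{kv\alpha}\,\CO^{vs_{\alpha}},\qquad
\sE^{\mu}\CO^{v}:=\be^{v\mu}\CO^{v}.
\]
From \eqref{eq:qq} and $v\mu-vs_{\alpha}\mu=\pair{\mu}{\alpha^{\vee}}v\alpha$, we get
\begin{equation}\label{eq:B}
\sB_{\alpha,k}^{2}=\sQ_{\alpha},\qquad
\sE^{-\mu}\sB_{\alpha,k}\sE^{\mu}=\sB_{\alpha,k+\pair{\mu}{\alpha^{\vee}}}.
\end{equation}
In particular, $1-\sB_{\alpha,k}$ has the inverse $(1-\sQ_{\alpha})^{-1}(1+\sB_{\alpha,k})$. For an
alcove path $\Gamma=(A_{0},\dots,A_{n})$, set
\[
\sT_{\Gamma}:=(1-\sB_{\beta_{n},k_{n}})^{\epsilon_{n}}\cdots(1-\sB_{\beta_{1},k_{1}})^{\epsilon_{1}},
\]
where $\epsilon_{t}=1$ for an ascending step and $\epsilon_{t}=-1$ for a descending step. Let
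$b_{j}(\Gamma)$ be the number of descending steps with $\beta_{t}=\alpha_{j}$. Expanding the
product gives, for every $\mu\in\Lambda$,
\begin{equation}\label{eq:expand}
\sE^{\mu}\sT_{\Gamma}\CO^{w}=\prod_{j\in I}(1-\sQ_{j})^{-b_{j}(\Gamma)}
\sum_{\bp\in\bP_{w}(\Gamma)}(-1)^{\asc(\bp)}\be^{wr_{\bp}(\mu)}\sQ^{\qwt(\bp)}\CO^{\ed(\bp)},
\end{equation}
since $wr_{\bp}(\mu)=\ed(\bp)\mu+\sum_{i}k_{t_{i}}ws_{\beta_{t_{1}}}\cdots
s_{\beta_{t_{i-1}}}\beta_{t_{i}}$. Thus Theorem~\ref{thm:LNS} says that
\begin{equation}\label{eq:LT}
\sL^{\mu}\star\sigma=\sE^{\mu}\sT_{\Gamma}\,\sigma\qquad
\text{for every reduced $\Gamma$ from $\Ao$ to $\Ao+\mu$}.
\end{equation}
By \eqref{eq:B}, the translate $\Gamma+\mu$ of an arbitrary alcove path $\Gamma$ satisfies
\begin{equation}\label{eq:shift}
\sT_{\Gamma+\mu}=\sE^{-\mu}\sT_{\Gamma}\sE^{\mu}.
\end{equation}

The next lemma is a form of the Yang-Baxter equation of \cite{BFP,LP}. We derive it from
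\eqref{eq:LT}.

\begin{lem}\label{lem:indep}
The operator $\sT_{\Gamma}$ depends only on the first and last alcoves of $\Gamma$.
\end{lem}

\begin{proof}
Call an alcove path ascending if all its steps are ascending; such a path is reduced. Take two
alcove paths with the same ends. Choose $M$ so large that, for each alcove $A$ occurring in them,
the reduced paths from $\Ao-M\rho$ to $A$ and from $A$ to $\Ao+M\rho$ are ascending.

By \eqref{eq:shift} and \eqref{eq:LT} for the weight $2M\rho$, all ascending paths from
$\Ao-M\rho$ to $\Ao+M\rho$ define the same operator. Append a fixed ascending path from $A$ to
$\Ao+M\rho$, and cancel its operator, which is invertible. This shows that all ascending paths from
$\Ao-M\rho$ to $A$ define the same operator $U_{A}$.

If $(A,A')$ is an ascending step through $H_{\alpha,k}$, it follows that
$U_{A'}=(1-\sB_{\alpha,k})U_{A}$. So the factor of any step $(A_{t-1},A_{t})$, ascending or
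descending, is $U_{A_{t}}U_{A_{t-1}}^{-1}$. Both given paths therefore define
$U_{A_{n}}U_{A_{0}}^{-1}$, where $A_{0}$ and $A_{n}$ are their common ends.
\end{proof}

We write $\sT(A,A')$ for the operator of any alcove path from $A$ to $A'$, so that
$\sT(A,A'')=\sT(A',A'')\sT(A,A')$. For an alcove $A$ and $v\in W$, we set
\[
\CO^{v}_{A}:=\sT(A,\Ao)\,\CO^{v},\qquad
\CI^{v}:=\sum_{z\ge v}(-1)^{\ell(z)-\ell(v)}\CO^{z},
\]
where $\ge$ is the Bruhat order.

\begin{prop}\label{prop:basis}
Let $v\in W$, and let $A$ be an alcove.
\begin{enumerate}
\item For $\mu\in\Lambda$, we have $\CO^{v}_{A-\mu}=\be^{-v\mu}\,\sL^{\mu}\star\CO^{v}_{A}$.
\item If $A'\ne A$ shares the wall $H_{\alpha,k}$ with $A$, then
\[
\CO^{v}_{A}=\begin{cases}
(1-\sQ_{\alpha})\,\CO^{v}_{A'}-\sq(v,\alpha)\,\be^{kv\alpha}\,\CO^{vs_{\alpha}}_{A}
&\text{if $A$ lies below $H_{\alpha,k}$},\\[1mm]
\CO^{v}_{A'}+\sq(v,\alpha)\,\be^{kv\alpha}\,\CO^{vs_{\alpha}}_{A}
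&\text{if $A$ lies above $H_{\alpha,k}$}.
\end{cases}
\]
\item If $A=v^{-1}\lng\Ao$, then $\CO^{v}_{A}=\CI^{v}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:LT} and \eqref{eq:shift},
\[
\sL^{\mu}\star\CO^{v}_{A}=\sE^{\mu}\,\sT(A,\Ao+\mu)\,\CO^{v}
=\sT(A-\mu,\Ao)\,\sE^{\mu}\CO^{v}=\be^{v\mu}\CO^{v}_{A-\mu}.
\]

(2) Put $\sB:=\sB_{\alpha,k}$. If $A$ lies above the wall, then
$\sT(A,\Ao)(1-\sB)=\sT(A',\Ao)$. If $A$ lies below it, then $\sT(A,\Ao)=\sT(A',\Ao)(1-\sB)$, and so
$\sT(A,\Ao)(1+\sB)=(1-\sQ_{\alpha})\sT(A',\Ao)$ by \eqref{eq:B}. Apply these identities to
$\CO^{v}$.

(3) Choose the reduced expression in \eqref{eq:order} so that $x_{l}=v^{-1}$, where $l=\ell(v)$.
The alcoves $-x_{t}\Ao$, $l\le t\le N$, form an ascending path from $A$ to $\Ao$, with walls
$H_{\eta_{t},0}$, $l<t\le N$. By \eqref{eq:expand},
$\CO^{v}_{A}=\sum_{\bp}(-1)^{s}\sQ^{\qwt(\bp)}\CO^{\ed(\bp)}$, where $\bp$ runs over the directed
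paths from $v$ with labels $\eta_{t_{1}},\dots,\eta_{t_{s}}$ such that $l<t_{1}<\cdots<t_{s}$.

Let $z$ be the end of such a path. The element
$z\lng=vs_{\eta_{t_{1}}}\cdots s_{\eta_{t_{s}}}\lng$ is obtained from the word
$s_{i_{l+1}}\cdots s_{i_{N}}$ by deleting the letters in positions $t_{1},\dots,t_{s}$. Hence
$\ell(z)\ge l+s$. An edge raises the length by at most $1$, so all edges of $\bp$ are Bruhat edges.
Thus $z\ge v$, $s=\ell(z)-\ell(v)$, and $\qwt(\bp)=0$.

Conversely, let $z\ge v$. The unique label-increasing path from $v$ to $z$ is a shortest one, so it
has length $\ell(z)-\ell(v)$ and consists of Bruhat edges. Its first label $\eta$, if there is one,
satisfies $v\eta\in\Delta^{+}$, and so is not among $\eta_{1},\dots,\eta_{l}$. Hence this path
occurs in the sum, and each $z\ge v$ occurs exactly once.
\end{proof}

\subsection{Chevalley formulas.}\label{subsec:chev}

Let $\lambda\in\Lambda$. From now on, fix a reduced alcove path $\Gamma=(A_{0},\dots,A_{n})$ from
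$\Ao$ to $\Ao-\lambda$, with walls $H_{\beta_{t},k_{t}}$ and reflections $r_{t}$.

Let $v\in W$ and $\bc\subset\{1,\dots,n\}$. We call $t$ a \emph{fold} if $t\in\bc$, and a
\emph{crossing} otherwise. Define $g_{t}\in\widehat{W}$ by
\[
g_{0}:=v^{-1}\lng,\qquad
g_{t}:=\begin{cases}g_{t-1}r_{t}&\text{if $t$ is a fold},\\
g_{t-1}&\text{if $t$ is a crossing}.\end{cases}
\]
Put $C_{t}:=g_{t}A_{t}$ and $v_{t}:=\lng\,\ol{g_{t}}^{\,-1}$, and write
$g_{t-1}H_{\beta_{t},k_{t}}=H_{\gamma_{t},l_{t}}$ with $\gamma_{t}\in\Delta^{+}$. This hyperplane is
a wall of $C_{t-1}$. At a crossing, $C_{t}$ is the alcove on its other side, and $v_{t}=v_{t-1}$.
At a fold, $C_{t}=C_{t-1}$ and $v_{t}=v_{t-1}s_{\gamma_{t}}$. A fold or crossing $t$ is called
ascending if $C_{t-1}$ lies below $H_{\gamma_{t},l_{t}}$, and descending otherwise.

\begin{dfn}[{cf.\ \cite{KNOS,LNOS}}]\label{dfn:walk}
The subset $\bc$ is a \emph{quantum walk} from $v$ if $v_{t-1}\edge{\gamma_{t}}v_{t}$ is an edge of
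$\QBG(W)$ for every fold $t$. These edges form a directed path from $v$ to $\ed(\bc):=v_{n}$, whose
quantum weight is denoted by $\qwt(\bc)$. Let $\QW_{v}(\lambda)$ be the set of quantum walks from
$v$. The set of \emph{closed quantum walks} is
\[
\bC(\lambda):=\{\bc\in\QW_{\lng}(\lambda)\mid\ed(\bc)=\lng\}.
\]
\end{dfn}

For a quantum walk $\bc$, let $\asc(\bc)$ be the number of ascending folds. Let $a_{j}(\bc)$ and
$b_{j}(\bc)$ be the numbers of ascending and of descending crossings $t$ with
$\gamma_{t}=\alpha_{j}$. We set
\begin{equation}\label{eq:kappa}
\wt(\bc):=-g_{n}(-\lambda),\qquad
\kappa(\bc):=(-1)^{\asc(\bc)}\,\sQ^{\qwt(\bc)}\prod_{j\in I}(1-\sQ_{j})^{a_{j}(\bc)}.
\end{equation}
If $\bc\in\bC(\lambda)$, then $g_{0}=e$ and $\ol{g_{n}}=e$, so the alcoves $C_{t}$ lead from $\Ao$
to $\Ao-\wt(\bc)$. Counting the crossings of the hyperplanes $H_{\alpha_{j},k}$, $k\in\BZ$, we find
\begin{equation}\label{eq:ab}
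b_{j}(\bc)-a_{j}(\bc)=\pair{\wt(\bc)}{\alpha_{j}^{\vee}}\qquad\text{for $\bc\in\bC(\lambda)$}.
\end{equation}

\begin{thm}[inverse Chevalley formula]\label{thm:inv}
For all $\lambda\in\Lambda$ and $v\in W$,
\[
\be^{\lng\lambda}\,\CI^{v}=\sum_{\bc\in\QW_{v}(\lambda)}
\kappa(\bc)\,\sL^{\wt(\bc)}\star\CI^{\ed(\bc)}.
\]
\end{thm}

\begin{proof}
For $g\in\widehat{W}$ and $0\le t\le n$, set
\[
F_{t}(g):=\be^{\lng g^{-1}(0)}\,\CO^{z}_{gA_{t}},\qquad\text{where $z:=\lng\,\ol{g}^{\,-1}$}.
\]
By Proposition~\ref{prop:basis}\,(3), $F_{0}(g_{0})=\CI^{v}$.

Let $t\ge1$, and write $gH_{\beta_{t},k_{t}}=H_{\gamma,l}$ with $\gamma\in\Delta^{+}$. Then
$gr_{t}=s_{\gamma,l}\,g$ and $gr_{t}A_{t}=gA_{t-1}$. Also,
$\lng(gr_{t})^{-1}(0)=\lng g^{-1}(l\gamma)=\lng g^{-1}(0)+lz\gamma$. Therefore
\[
F_{t}(gr_{t})=\be^{\lng g^{-1}(0)}\,\be^{lz\gamma}\,\CO^{zs_{\gamma}}_{gA_{t-1}}.
\]
Proposition~\ref{prop:basis}\,(2), applied to the alcoves $gA_{t-1}$ and $gA_{t}$, now reads
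\[
F_{t-1}(g)=\begin{cases}
(1-\sQ_{\gamma})F_{t}(g)-\sq(z,\gamma)F_{t}(gr_{t})&\text{if $gA_{t-1}$ lies below $H_{\gamma,l}$},\\[1mm]
F_{t}(g)+\sq(z,\gamma)F_{t}(gr_{t})&\text{if $gA_{t-1}$ lies above $H_{\gamma,l}$}.
\end{cases}
\]
Apply this for $t=1,\dots,n$ in turn. The first term corresponds to a crossing and the second to a
fold, and the second vanishes unless $z\edge{\gamma}zs_{\gamma}$ is an edge. We obtain
\begin{equation}\label{eq:iter}
\CI^{v}=\sum_{\bc\in\QW_{v}(\lambda)}\kappa(\bc)\,F_{n}(g_{n}).
\end{equation}

Fix $\bc$, and write $g=g_{n}$, $z=\ed(\bc)$, and $\mu=\wt(\bc)$. Then
$gA_{n}=\ol{g}\Ao-\mu=z^{-1}\lng\Ao-\mu$. By Proposition~\ref{prop:basis}\,(1) and (3),
\[
F_{n}(g)=\be^{\lng g^{-1}(0)-z\mu}\,\sL^{\mu}\star\CI^{z}.
\]
The exponent equals $\lng g^{-1}(-\mu)=-\lng\lambda$. Substituting this into \eqref{eq:iter}
finishes the proof.
\end{proof}

\begin{thm}\label{thm:line}
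For all $\lambda\in\Lambda$, we have
$\CO(-\lambda)=\sum_{\bc\in\bC(\lambda)}\kappa(\bc)\,\sL^{\wt(\bc)}$ in $QK_{T}(X)$.
\end{thm}

\begin{proof}
We apply $\sD$ to Theorem~\ref{thm:inv} with $v=\lng$. The class $\CI^{\lng}=\CO^{\lng}$ is that of
the point $\lng B$. It restricts to $\prod_{\alpha\in\Delta^{+}}(1-\be^{-\alpha})$ at this point,
and to $0$ at the other fixed points. By \eqref{eq:D}, the class
$\sD(\be^{\lng\lambda}\CI^{\lng})$ restricts to $\be^{x\lng\lambda}$ at $x\lng B$ for every
$x\in W$. So it equals $\CO(-\lambda)$.

On the right-hand side, \eqref{eq:Dprop} gives
$\sD(\sL^{\mu}\star\CI^{z})=\sL^{\mu}\sum_{y\ge z}(-1)^{\ell(y)-\ell(z)}$. By Verma's formula for
the M\"obius function of the Bruhat order \cite{Ver}, the last sum is $1$ for $z=\lng$ and $0$
otherwise. Thus exactly the closed walks survive.
\end{proof}

Theorems~\ref{thm:line} and \ref{thm:LNS}, together with \eqref{eq:ab}, give the following.

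\begin{cor}\label{cor:chev}
For each $\mu\in\Lambda$, choose a reduced alcove path $\Gamma_{\mu}$ from $\Ao$ to $\Ao+\mu$. For
all $\lambda\in\Lambda$ and $w\in W$,
\begin{align*}
\CO(-\lambda)\star\CO^{w}=\sum_{\bc\in\bC(\lambda)}\ \sum_{\bp\in\bP_{w}(\Gamma_{\wt(\bc)})}
&(-1)^{\asc(\bc)+\asc(\bp)}\,\be^{wr_{\bp}(\wt(\bc))}\,\sQ^{\qwt(\bc)+\qwt(\bp)}\\
&\times\prod_{j\in I}(1-\sQ_{j})^{\min(a_{j}(\bc),\,b_{j}(\bc))}\ \CO^{\ed(\bp)}.
\end{align*}
\end{cor}

Let $R(T)[y^{\Lambda}]$ be the group algebra of $\Lambda$ over $R(T)$, with basis
$\{y^{\mu}\}_{\mu\in\Lambda}$. Let $\sum_{\lambda}n_{i,\lambda}\be^{\lambda}$ be the character of
the irreducible $G$-module of highest weight $\vpi_{i}$.

\begin{cor}\label{cor:pres}
The assignment $y^{\mu}\mapsto\sL^{\mu}$ identifies $QK_{T}(X)$ with the quotient $S$ of
$R(T)[y^{\Lambda}]\bra{\sQ}$ by the relations
\[
\sum_{\lambda\in\Lambda}n_{i,\lambda}\sum_{\bc\in\bC(\lambda)}\kappa(\bc)\,y^{\wt(\bc)}
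=\sum_{\lambda\in\Lambda}n_{i,\lambda}\,\be^{\lambda},\qquad i\in I.
\]
\end{cor}

\begin{proof}
We use the usual Nakayama argument (cf.\ \cite{GMSXZZ,MaNS}). By \cite{Mc}, the assignment
$y^{\lambda}\mapsto\CO(-\lambda)$ identifies $K_{T}(X)$ with the quotient of $R(T)[y^{\Lambda}]$ by
the elements $\sum_{\lambda}n_{i,\lambda}(y^{\lambda}-\be^{\lambda})$, $i\in I$. Together with
Theorem~\ref{thm:line}, this shows that the map $\varphi:S\to QK_{T}(X)$ is well defined.

A nonempty closed walk contains a quantum edge, so
$\sum_{\bc\in\bC(\lambda)}\kappa(\bc)y^{\wt(\bc)}\equiv y^{\lambda}$ modulo the ideal $(\sQ)$
generated by the $\sQ_{j}$. Hence $\varphi$ is an isomorphism modulo $(\sQ)$. As $QK_{T}(X)$ is
free of finite rank over $R(T)\bra{\sQ}$, it follows that $\varphi$ is a split surjection of
$R(T)\bra{\sQ}$-modules, and that $\ker\varphi=(\sQ)\ker\varphi$. The ring $S$ is Noetherian and
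$(\sQ)$ lies in its Jacobson radical, so $\ker\varphi=0$.
\end{proof}

\subsection{Main results.}\label{subsec:main}

For each $\mu\in\Lambda$, fix a reduced alcove path $\Xi_{\mu}$ from $\Ao$ to
$\mu-\Ao=\lng\Ao+\mu$. Let $\alpha\in\Delta^{+}$ and $m=\pair{\mu}{\alpha^{\vee}}$. On the last
alcove we have $m-1<\pair{\cdot}{\alpha^{\vee}}<m$. Hence the steps of $\Xi_{\mu}$ through the
hyperplanes $H_{\alpha,k}$, $k\in\BZ$, consist of
\begin{equation}\label{eq:steps}
\max(m-1,0)\ \text{ ascending steps}\quad\text{and}\quad\max(1-m,0)\ \text{ descending steps}.
\end{equation}
For $u,w\in W$, we set
\[
\bP_{w,u}(\mu):=\{\bp\in\bP_{w}(\Xi_{\mu})\mid\ed(\bp)=u\},\qquad
\wt(\bp):=wr_{\bp}(\mu)\quad\text{for $\bp\in\bP_{w,u}(\mu)$}.
\]

\begin{prop}\label{prop:pair}
For all $\mu\in\Lambda$ and $u,w\in W$,
\[
\Kmet{\sL^{\mu}\star\CO^{w}}{\CO_{u}}=\prod_{j\in I}(1-\sQ_{j})^{-\max(1-\mu_{j},0)}
\sum_{\bp\in\bP_{w,u}(\mu)}(-1)^{\asc(\bp)}\be^{\wt(\bp)}\sQ^{\qwt(\bp)}.
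\]
\end{prop}

\begin{proof}
In the notation \eqref{eq:order}, the alcoves $x_{t}\Ao$, $0\le t\le N$, form a path from $\Ao$ to
$-\Ao$ which descends through $H_{\eta_{1},0},\dots,H_{\eta_{N},0}$. By \eqref{eq:expand} and
Theorem~\ref{thm:shell}, the coefficient of $\CO^{u}$ in $\sT(\Ao,-\Ao)\CO^{v}$ is the right-hand
side of \eqref{eq:metric}. By linearity, $\Kmet{\sigma}{\CO_{u}}$ is the coefficient of $\CO^{u}$
in $\sT(\Ao,-\Ao)\sigma$ for every $\sigma\in QK_{T}(X)$. Now \eqref{eq:LT}, \eqref{eq:shift}, and
Lemma~\ref{lem:indep} give
\[
\sT(\Ao,-\Ao)(\sL^{\mu}\star\CO^{w})
=\sE^{\mu}\,\sT(\Ao+\mu,\,\mu-\Ao)\,\sT(\Ao,\,\Ao+\mu)\,\CO^{w}
=\sE^{\mu}\,\sT_{\Xi_{\mu}}\CO^{w}.
\]
The assertion follows from \eqref{eq:expand} and \eqref{eq:steps}.
\end{proof}

For $\bc\in\bC(\lambda)$ and $j\in I$, we set $m_{j}(\bc):=\min(a_{j}(\bc),\,b_{j}(\bc)-1)$.

\begin{thm}\label{thm:main}
The identity in Theorem~\ref{ithm:main} holds. Equivalently, for all $\lambda\in\Lambda$,
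$u,w\in W$, and $d\in Q^{\vee,+}$,
\begin{equation}\label{eq:main}
\langle\CO(-\lambda),\CO^{w},\CO_{u}\rangle_{d}
=\sum_{(\bc,\bp)}(-1)^{\asc(\bc)+\asc(\bp)}\,\be^{\wt(\bp)}
\prod_{j\in I}(-1)^{\xi_{j}}\binom{m_{j}(\bc)}{\xi_{j}},
\end{equation}
where the sum is over the pairs $\bc\in\bC(\lambda)$, $\bp\in\bP_{w,u}(\wt(\bc))$ for which
$d-\qwt(\bc)-\qwt(\bp)=\sum_{j}\xi_{j}\alpha_{j}^{\vee}$ with all $\xi_{j}\ge0$.
\end{thm}

\begin{proof}
By \eqref{eq:product} and Theorem~\ref{thm:line},
\[
\sum_{d}\sQ^{d}\langle\CO(-\lambda),\CO^{w},\CO_{u}\rangle_{d}
=\sum_{\bc\in\bC(\lambda)}\kappa(\bc)\,\Kmet{\sL^{\wt(\bc)}\star\CO^{w}}{\CO_{u}}.
\]
Insert Proposition~\ref{prop:pair}. In the term of $\bc$, with $\mu=\wt(\bc)$, the exponent of
$1-\sQ_{j}$ is $a_{j}(\bc)-\max(1-\mu_{j},0)$, which equals $m_{j}(\bc)$ by \eqref{eq:ab}. This is
the identity in Theorem~\ref{ithm:main}, and \eqref{eq:main} is its coefficient of $\sQ^{d}$.
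\end{proof}

\begin{rem}\label{rem:GP}
Let $P\supset B$ be a parabolic subgroup, and let $\pi:X\to G/P$ be the projection. Mihalcea and Xu
\cite[Proposition~1.3 and Appendix~A]{LNSX} proved that
$\langle\sigma_{1},\sigma_{2},\sigma_{3}\rangle_{d}^{G/P}
=\langle\pi^{*}\sigma_{1},\pi^{*}\sigma_{2},\pi^{*}\sigma_{3}\rangle_{\widehat{d}}$, where
$\widehat{d}$ is the Peterson lift of $d$. Line bundles, Schubert classes, and opposite Schubert
classes pull back to classes of the same kind. Hence \eqref{eq:main} also computes these invariants
for every line bundle on $G/P$.
\end{rem}

We turn to positivity. Define
\begin{equation}\label{eq:R}
\bfR_{w,u,d}(\lambda):=\Bigl\{\bp\in\bP_{w,u}(\lambda)\Bigm|
d-\qwt(\bp)\in\sum_{j\in I,\ \lambda_{j}\le0}\BZ_{\ge0}\,\alpha_{j}^{\vee}\Bigr\}.
\end{equation}

\begin{thm}\label{thm:pos}
Let $\lambda\in\Lambda$, $u,w\in W$, and $d\in Q^{\vee,+}$, and define $J$ as in
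Theorem~\ref{ithm:pos}.
\begin{enumerate}
\item If $|\pair{\lambda}{\alpha^{\vee}}|\le1$ for all $\alpha\in\Delta_{J}^{+}$, then
\[
\langle\CO(-\lambda),\CO^{w},\CO_{u}\rangle_{d}
=\sum_{\bp\in\bfR_{w,u,d}(\lambda)}(-1)^{\asc(\bp)}\be^{\wt(\bp)}.
\]
\item If $\pair{\lambda}{\alpha^{\vee}}\le1$ for all $\alpha\in\Delta^{+}$, then $\asc(\bp)=0$ for
all $\bp\in\bP_{w,u}(\lambda)$.
\item If $\pair{\lambda}{\alpha^{\vee}}\ge2$ for some $\alpha\in\Delta^{+}$, then
$\langle\CO(-\lambda),\CO^{w'},\CO_{u'}\rangle_{0}$ has a negative coefficient for some
$u',w'\in W$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $(\bc,\bp)$ occur in \eqref{eq:main}. We show that $\bc=\emptyset$. By
Theorem~\ref{thm:shell}, $d-\qwt(w\Rightarrow u)-\qwt(\bc)\in Q^{\vee,+}$. Hence every quantum edge
of $\bc$ has its label in $\Delta_{J}^{+}$.

Put $\nu:=\sum_{i\notin J}\vpi_{i}$. The weight $v_{t}\nu$ is unchanged along an edge with label in
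$\Delta_{J}^{+}$. Along a Bruhat edge with any other label, it decreases by a positive multiple of
a positive root. Since $v_{n}=v_{0}$, all edges of $\bc$ have their labels in $\Delta_{J}^{+}$.
Thus each $g_{t}$ is a product of reflections $s_{\gamma,l}$ with $\gamma\in\Delta_{J}^{+}$. It
follows that $\mu:=\wt(\bc)$ lies in $\lambda+\sum_{j\in J}\BZ\alpha_{j}$, and that
$\gamma_{t}\in\Delta_{J}^{+}$ if and only if $\beta_{t}\in\Delta_{J}^{+}$.

Set $h(\zeta):=\sum_{\alpha\in\Delta_{J}^{+}}|\pair{\zeta}{\alpha^{\vee}}|$. Since $\Gamma$ is
reduced, exactly $h(\lambda)$ indices $t$ have $\gamma_{t}\in\Delta_{J}^{+}$, and $\#\bc$ of them
are folds. The alcoves $C_{t}$ lead from $\Ao$ to $\Ao-\mu$, so at least $h(\mu)$ of these indices
are crossings. Therefore
\[
h(\mu)+\#\bc\le h(\lambda).
\]
On the other hand, $\lambda$ is minuscule or zero on each irreducible component of the root system
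generated by $\alpha_{j}$, $j\in J$. Let $W_{J}:=\langle s_{j}\mid j\in J\rangle$. Then the
$J$-dominant element of $W_{J}\lambda$ is the least $J$-dominant element of
$\lambda+\sum_{j\in J}\BZ\alpha_{j}$ in the dominance order (see \cite{Ste}). So $\lambda$ lies in
the convex hull of $W_{J}\mu$. As $h$ is convex and $W_{J}$-invariant, we get
$h(\lambda)\le h(\mu)$, and hence $\bc=\emptyset$.

The empty walk has weight $\lambda$, and $a_{j}(\emptyset)=\max(-\lambda_{j},0)$,
$b_{j}(\emptyset)=\max(\lambda_{j},0)$. Thus $m_{j}(\emptyset)$ is $-1$ if $\lambda_{j}\le0$, and
$0$ otherwise. The product over $j$ in \eqref{eq:main} is therefore $1$ if
$\bp\in\bfR_{w,u,d}(\lambda)$, and $0$ otherwise.

(2) By \eqref{eq:steps}, the path $\Xi_{\lambda}$ has no ascending step.

(3) Write $\alpha=\eta_{t}$ as in \eqref{eq:order}, and put $w':=x_{t-1}^{-1}$ and
$u':=x_{t}^{-1}=w's_{\alpha}$. Then $X^{w'}\cap X_{u'}$ is a projective line, on which
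$\CO(-\lambda)$ has degree $-\pair{\lambda}{\alpha^{\vee}}$. The coefficients of
$\langle\CO(-\lambda),\CO^{w'},\CO_{u'}\rangle_{0}$ therefore sum to
$1-\pair{\lambda}{\alpha^{\vee}}<0$.
\end{proof}

\begin{rem}\label{rem:NS}
Let $\lambda$ be minuscule, and put
$\Delta_{k}^{+}:=\{\alpha\in\Delta^{+}\mid\pair{\lambda}{\alpha^{\vee}}=k\}$ for $k=0,\pm1$. As in
\cite[Proposition~3.2]{NS}, take a reflection order \eqref{eq:order} with
$\Delta_{-1}^{+}=\{\eta_{1},\dots,\eta_{a}\}$ and $\Delta_{0}^{+}=\{\eta_{a+1},\dots,\eta_{c}\}$.
We may choose
\[
\Xi_{\lambda}=(x_{0}\Ao,\ \dots,\ x_{a}\Ao=\lambda-x_{c}\Ao,\ \lambda-x_{c-1}\Ao,\ \dots,\
\lambda-x_{0}\Ao).
\]
The first $a$ walls contain $0$ and have labels $\eta_{1},\dots,\eta_{a}$. The remaining walls
contain $\lambda$ and have labels $\eta_{c},\dots,\eta_{1}$. So an element
$\bp\in\bP_{w,u}(\lambda)$ consists of a label-increasing path $\mathbf{m}$ from $w$ with labels in
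$\Delta_{-1}^{+}$, followed by the label-decreasing path from $\ed(\mathbf{m})$ to $u$, which must
avoid the labels in $\Delta_{1}^{+}$. Moreover, $\wt(\bp)=\ed(\mathbf{m})\lambda$. The map
$\bp\mapsto\mathbf{m}$ identifies $\bfR_{w,u,d}(\lambda)$ with the set $\bfR_{w,u,d}$ of \cite{NS},
and Theorem~\ref{thm:pos} becomes Theorem~\ref{ithm:NS}.
\end{rem}

\appendix

\section{Examples.}\label{sec:ex}

\begin{ex}
Let $G$ be of type $A_{2}$, and let $\lambda=-\theta$, where $\theta=\alpha_{1}+\alpha_{2}$. Take
$\Gamma$ with walls $H_{\theta,1}$, $H_{\alpha_{1},1}$, $H_{\theta,2}$, $H_{\alpha_{2},1}$. The only
nonempty closed quantum walk is $\{1,2,3,4\}$, which traces
\[
\lng\edge{\theta}e\edge{\alpha_{2}}s_{2}\edge{\alpha_{1}}s_{2}s_{1}\edge{\alpha_{2}}\lng.
\]
It has weight $0$, and only its first fold is ascending. Theorem~\ref{thm:line} gives
\[
\CO(\theta)=(1-\sQ_{1})(1-\sQ_{2})\,\sL^{-\theta}-\sQ_{1}\sQ_{2}.
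\]

Now let $w=\lng$ and $u=e$. Take $\Xi_{-\theta}$ with walls
\[
H_{\alpha_{1},0},\ H_{\theta,0},\ H_{\alpha_{2},0},\ H_{\theta,-1},\
H_{\alpha_{1},-1},\ H_{\theta,-2},\ H_{\alpha_{2},-1}.
\]
The set $\bP_{\lng,e}(-\theta)$ has nine elements. Six avoid the fourth step. They are indexed by
the vertex $z\in W$ reached after the first three steps, and have weight $-z\theta$ and quantum
weight $\qwt(\lng\Rightarrow z)+\qwt(z\Rightarrow e)$. The other three use the fourth step, along
the edges $\lng\to e$, $s_{1}\to s_{2}s_{1}$, and $s_{2}\to s_{1}s_{2}$. They have weight $0$ and
quantum weights $\theta^{\vee}$, $2\theta^{\vee}$, and $2\theta^{\vee}$. The nonempty closed walk
cancels one of the last two. Hence $\sum_{d}\sQ^{d}\langle\CO(\theta),\CO^{\lng},\CO_{e}\rangle_{d}$
equals
\[
\frac{\sQ_{1}\sQ_{2}}{(1-\sQ_{1})(1-\sQ_{2})}
\Bigl(\be^{\theta}+1+\be^{-\theta}+\sQ_{1}(\be^{\alpha_{1}}+\be^{-\alpha_{2}})
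+\sQ_{2}(\be^{\alpha_{2}}+\be^{-\alpha_{1}})+\sQ_{1}\sQ_{2}\Bigr).
\]
For $d=\theta^{\vee}$, we get the character of the sections of $\CO(\theta)$ on the unique curve of
this degree through $eB$ and $\lng B$. For $d\in2\theta^{\vee}+Q^{\vee,+}$, we get the character of
the adjoint representation, which is $\chi^{T}(X,\CO(\theta))$.
\end{ex}

\begin{ex}
Let $G$ be of type $G_{2}$, and let $\lambda=\alpha_{1}$ be the short simple root. Take $\Gamma$
with walls
\[
H_{\alpha_{1},0},\ H_{3\alpha_{1}+\alpha_{2},0},\ H_{2\alpha_{1}+\alpha_{2},0},\
H_{\alpha_{1},-1},\ H_{\alpha_{1}+\alpha_{2},1},\ H_{\alpha_{2},1}.
\]
There are six closed quantum walks:
\[
\begin{array}{c|c|c}
\bc&\wt(\bc)&\kappa(\bc)\\\hline
\emptyset&\alpha_{1}&1-\sQ_{2}\\
\{1,4\}&0&-\sQ_{1}(1-\sQ_{2})\\
\{1,2,4,6\}\ \text{and}\ \{2,4,5,6\}&0&-\sQ_{1}\sQ_{2}(1-\sQ_{1})\\
\{2,3,4,6\}&0&\sQ_{1}\sQ_{2}(1-\sQ_{1})\\
\{1,2,3,4,5,6\}&0&-\sQ_{1}^{2}\sQ_{2}
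\end{array}
\]
Summing, we obtain $\CO(-\alpha_{1})=(1-\sQ_{2})\,\sL^{\alpha_{1}}-\sQ_{1}$.
\end{ex}

\end{document}
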